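\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt
\vrule height .3pt width 5pt depth 0pt}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\fl}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\no}[1]{\lVert#1\rVert}
\DeclareMathOperator{\spt}{spt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Asymptotic integrality by deformation]{Area-minimizing surfaces mod $v$ are asymptotically integral: a proof by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that, for a fixed integral homology class and all large $v$, the area-minimizing mod $v$ currents in that class are integral currents. His proof rests on the regularity theory mod $v$ of De Lellis, Hirsch, Marchese and Stuvard.

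We prove the full theorem with no regularity theory mod $v$, no tangent cones and no stratification. We push the minimizer onto a fine cubical grid. The coefficients of the boundary of the resulting chain are divisible by $v$ and smaller than $v$, so they vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We compare two ways of minimizing $d$-dimensional area in a homology class. One uses integral currents, with multiplicities in $\Z$. The other uses mod $v$ currents, with multiplicities in $\Z/v\Z$ for an integer $v\ge2$.

Over $\Z$, the singular set of a minimizer has dimension at most $d-2$, by Almgren \cite{A} and De Lellis--Spadaro \cite{DS}. For hypersurfaces the bound is $d-7$, by Federer \cite{F70}. Over $\Z/v\Z$ the general bound is $d-1$, by De Lellis--Hirsch--Marchese--Stuvard \cite{DHMS}. It is attained for $v\ge3$, because $v$ sheets may end along a common edge.

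Morgan \cite{M} recovered the integral bound for mod $v$ minimizing hypersurfaces whose boundary is extremal and has at most $v/2$ components. Liu \cite{L1} recovered it in every codimension by fixing the homology class and letting $v$ grow. Call a mod $v$ cycle \emph{integral} if some integral cycle is congruent to it and has the same mass measure. Liu's main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{L1}}]\label{main}
Assume
\begin{itemize}
\item $M$ is a closed smooth manifold of dimension $d+c$, orientable or not, with $d,c\ge1$,
\item $\mathcal S$ is a finite subset of $H_d(M,\Z)$,
\item $K$ is a compact set of smooth Riemannian metrics on $M$.
\end{itemize}
Then there are an open set of metrics $\Omega\supset K$ and an integer $\nu$ with the following property. If $g\in\Omega$, $v\ge\nu$, $[\Sigma]\in\mathcal S$, and $T$ minimizes $g$-area in $[\Sigma\bmod v]$, then
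\begin{itemize}
\item $T$ is integral,
\item the singular set of $T$ has Hausdorff dimension at most $d-2$, and at most $d-7$ when $c=1$.
\end{itemize}
\end{thm}

Liu first bounds the density of $T$ independently of $v$. He then shows that the singular set is too small to carry a boundary. This second step uses Almgren's stratification, the classification of cones invariant in $d-1$ directions, a theorem of Young \cite{Y}, and above all the estimate of \cite{DHMS} for flat singular points of density below $v/2$. That estimate is proved by carrying out Almgren's program mod $v$. The later treatment \cite{L2} also goes through \cite{DHMS}.

We keep the first step and replace the whole second step by an elementary statement, in which nothing is assumed to minimize.

\begin{thm}\label{lift}
For every $N$ there is a constant $C_0=C_0(N)$ with the following property. Assume
\begin{itemize}
\item $S$ is a $d$-dimensional rectifiable current in $\R^N$, with $d\ge1$,
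\item $\pd S\equiv0\bmod v$,
\item $\no S(B_r(x))\le\theta r^d$ for all $x\in\R^N$ and $r>0$.
\end{itemize}
If $v>C_0\theta$, then $\pd S=0$.
\end{thm}

\begin{rem}
The integrality of $T$ will need only textbook facts about currents. The bounds on the singular set are then the theorems over $\Z$ quoted above, exactly as in \cite{L1}.
\end{rem}

\begin{rem}
For minimizers, Liu's argument gives the sharp density threshold $v/2$, while ours gives a smaller multiple of $v$. This makes no difference to the theorems stated here.
\end{rem}

Two companion results of \cite{L1} follow in the same way.

\begin{thm}[{\cite[Theorem 1.3]{L1}}]\label{prop}
Fix a smooth metric on $M$. Let $n_v$ count the classes in $H_d(M,\Z/v\Z)$ all of whose area-minimizers are integral. Then
\[
\liminf_{v\to\infty}\frac{n_v}{\#\big(H_d(M,\Z)\otimes\Z/v\Z\big)}>0.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{L1}}]\label{plateau}
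Let $\Gamma$ be an integer combination of finitely many disjoint closed oriented smooth $(d-1)$-dimensional submanifolds of $\R^{d+c}$. For all large $v$, every area-minimizing mod $v$ current with boundary $\Gamma\bmod v$ has a representative that is an area-minimizing integral current with boundary $\Gamma$. In particular its interior singular set obeys the bounds of Theorem \ref{main}.
\end{thm}

\subsection{Sketch of proof}
Comparison with cones shows that $T$ has mass at most $\theta r^d$ in every ball of radius $r$, with $\theta$ independent of $v$. Let $S$ be a rectifiable current representing $T$.
\begin{enumerate}
\item Project $S$ onto the $d$-skeleton of a grid of side $\e$. Each face receives mass at most $C\theta\e^d$, so the image is congruent to a cubical chain $P_\e$ with coefficients at most $C\theta$.
\item The coefficients of $\pd P_\e$ are multiples of $v$ of size at most $C\theta$. Hence $\pd P_\e=0$ once $v>C\theta$.
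\item As $\e\to0$, the cycles $P_\e$ subconverge to a cycle $P$ congruent to $S$. The multiplicities of $P-S$ are again multiples of $v$ of size at most $C\theta$. Hence $S=P$.
\end{enumerate}

The idea of playing a uniform density bound against $v$ is Liu's, inspired by \cite{M}. The projection is that of Federer and Fleming \cite{FF}. We need its mass estimate face by face. This form is well known (compare \cite[Section 2]{Y}), and we include a proof. Step (2) is known for finite complexes: see Gaukstad--Nordal--Thaule \cite{GNT}, and Gennaioli--Marinucci--Rindler--Turnbull \cite[Section 2.2]{GMRT} for a variant. Cubical approximation is used to lift arbitrary mod $v$ cycles in \cite{Y}, and $\R/\Z$-cycles in \cite{GMRT}. Those much deeper theorems allow the mass to grow by a constant factor, so they do not show that $S$ itself is a cycle, and we do not use them. What we add is the observation that the density bound makes step (2) available at every scale and then identifies the limit.

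\section{Preliminaries and Lemmas}

We fix notation, list the standard facts that we use, and prove the density and deformation estimates.

\subsection{Manifolds and metrics}
Fix a smooth embedding $M\subset\R^N$, with induced metric $g_0$ and connection $\nabla$. For $\Lambda>1$ let
\[
\Omega_\Lambda=\{g:\ \Lambda^{-1}g_0<g<\Lambda g_0\text{ and }|\nabla g|_{g_0}<\Lambda\text{ on }M\}.
\]
These sets are open, increase with $\Lambda$, and exhaust the smooth metrics. So every compact set of metrics lies in one of them.

We write $B_r(A)$ for the open Euclidean $r$-neighborhood of a point or set $A$. Masses are Euclidean unless they carry a subscript $g$.

\subsection{Rectifiable currents}
All currents have compact support. Rectifiable currents have integer multiplicities and finite mass $\ms$, and $\no S$ denotes the mass measure. An integral cycle is a rectifiable current with zero boundary. The following facts are in \cite[4.1.24, 4.1.28, 4.1.30, 4.2.17]{F}.

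\begin{enumerate}[label=(F\arabic*)]
\item\label{mult} \emph{Multiplicity.} At $\no S$-almost every $x$, the multiplicity of a rectifiable $d$-current $S$ is the positive integer $\lim_{r\to0}\no S(B_r(x))/(\omega_dr^d)$. Here $\omega_d$ is the volume of the unit $d$-ball.

\item\label{cpt} \emph{Limits.} The rectifiable currents supported in a fixed closed ball are complete under mass. A sequence of integral cycles in that ball with bounded mass has a subsequence converging in the flat norm to an integral cycle. The mass in an open set is lower semicontinuous under this convergence.

\item\label{area} \emph{Area formula.} Let $f:\R^N\to\R^N$ be Lipschitz. Let $w\ge1$ be a Borel function that bounds, $\no S$-almost everywhere, the differential of $f$ along the tangent planes of $S$. Then $\no{f_\#S}(A)\le\int_{f^{-1}(A)}w^d\,d\no S$ for Borel sets $A$.
\end{enumerate}

\subsection{Mod $v$ currents}
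For an integral flat chain $Y$ put
\[
\fl^v(Y)=\inf\{\ms(R)+\ms(H):\ Y=R+\pd H+vQ\},
\]
where $R,H$ are rectifiable, $Q$ is an integral flat chain, and all lie in a large closed ball. We write $Y\equiv Y'$ if $\fl^v(Y-Y')=0$. Mod $v$ currents are the congruence classes. Boundaries and Lipschitz images respect congruence, and $\fl^v(\pd Y)\le\fl^v(Y)$. The mass of a mod $v$ current $T$ is $\ms^v(T)$, and its mass measure is $\no T$. The following facts belong to the basic theory in \cite[4.2.26]{F}.

\begin{enumerate}[label=(F\arabic*),start=4]
\item\label{rep} \emph{Representatives.} The mod $v$ mass of a rectifiable current is computed by replacing each multiplicity with its distance to $v\Z$. In particular, a rectifiable current is congruent to $0$ exactly when almost all its multiplicities are divisible by $v$. Every mod $v$ current $T$ of finite mass contains a rectifiable current $S$ with multiplicities at most $v/2$, called a \emph{representative}. It satisfies $\no S=\no T$, in any metric.

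\item\label{hom} \emph{Homotopy formula.} In the setting of \ref{area}, suppose that $\pd S\equiv0$. Then the straight-line homotopy gives a rectifiable $H$ with $f_\#S-S\equiv\pd H$ and $\ms(H)\le\int|f(x)-x|\,w^d\,d\no S$.

\item\label{const} \emph{Constancy.} Let $S$ be a rectifiable $d$-current in the $d$-skeleton of a cubical grid, with $\pd S\equiv0$. Then on each oriented $d$-face the signed multiplicity of $S$ is almost everywhere constant modulo $v$.

\item\label{cone} \emph{Slices and cones.} Let $T$ be a $d$-dimensional mod $v$ current such that $T$ and $\pd T$ have finite mass. Put $B_r=B_r(p)$ and $m(r)=\no T(B_r)$. For almost every $r$,
\[
\pd(T\res B_r)=(\pd T)\res B_r+T_r,\qquad \spt T_r\subset\pd B_r,\qquad \ms^v(T_r)\le m'(r).
\]
The cone from $p$ over $\pd(T\res B_r)$ differs from $T\res B_r$ by a boundary in $\overline{B_r}$. Its mass is at most
\[
\frac rd\,m'(r)+\frac1d\int_{B_r}h\,d\no{\pd T},
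\]
where $h(x)$ is the distance from $p$ to the affine tangent plane of $\pd T$ at $x$. The same holds for integral currents.
\end{enumerate}

\subsection{A priori density bounds}
The next lemma is the classical monotonicity argument, with constants that do not depend on $v$.

\begin{lem}\label{dens}
There is $D=D(M,\Lambda)$ with the following property. If $g\in\Omega_\Lambda$, $v\ge2$, and $T$ is a $d$-dimensional mod $v$ cycle minimizing $g$-area in its homology class, then
\[
\no T(B_r(x))\le D\,\ms^v_g(T)\,r^d\qquad\text{for all }x\in\R^N,\ r>0.
\]
\end{lem}

\begin{proof}
In this proof $\rho,L,C$ depend only on $M\subset\R^N$ and $\Lambda$. Fix $p\in M$. Take $g_0$-normal coordinates at $p$ and change them linearly so that $g_{ij}(0)=\delta_{ij}$. This gives an $L$-bi-Lipschitz chart $\{|y|<2\rho\}$, covering $M\cap B_{\rho/L}(p)$, in which $|g_{ij}(y)-\delta_{ij}|\le L|y|$. On $\{|y|\le r\}$, the $g$-mass and the coordinate mass therefore agree up to a factor $1+Cr$.

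Let $m(r)$ be the coordinate mass of $T$ in $\{|y|<r\}$. Replacing this part of $T$ by the cone in \ref{cone} preserves the homology class. By minimality,
\[
m(r)\le(1+Cr)\,\frac rd\,m'(r)\qquad\text{for almost every }r<\rho.
\]
Thus $(\log m)'\ge d/r-dC$ almost everywhere on $\{m>0\}$. Since $\log m$ is nondecreasing, we may integrate from $r$ to $\rho$ and obtain $m(r)\le e^{dC\rho}(r/\rho)^dm(\rho)$. Hence
\[
\no T(B_{r/L}(p))\le L^dm(r)\le C\,\ms^v_g(T)\,r^d\qquad\text{for }r\le\rho.
\]
For $r>\rho$ the outer inequality follows from $\ms^v(T)\le\Lambda^{d/2}\ms^v_g(T)$. Finally, a ball that meets $M$ lies in a ball of twice the radius centered on $M$.
\end{proof}

The version with boundary is needed only for Theorem \ref{plateau}. It is a form of the extended monotonicity formula; compare \cite{EWW,L2}.

\begin{lem}\label{densb}
For $\Gamma$ as in Theorem \ref{plateau} there is $\theta=\theta(\Gamma)$ with the following property. If $T$ minimizes area with boundary $\Gamma$, over $\Z$ or modulo any $v$, then $\no T(B_r(p))\le\theta r^d$ for all $p$ and $r$.
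\end{lem}

\begin{proof}
Minimality and \ref{cone} give $(r^{-d}m)'\ge-r^{-d-1}\int_{B_r(p)}h\,d\no\Gamma$ for almost every $r$. As $m$ is bounded and nondecreasing, integration from $r$ to $\infty$ yields
\[
r^{-d}m(r)\le\frac1d\int_{x\ne p}\frac{h(x)}{|x-p|^d}\,d\no\Gamma(x).
\]
If $d=1$, the integrand is $1$. If $d\ge2$, let $q\in\spt\Gamma$ be nearest to $p$ and put $s=|p-q|$. Since $\spt\Gamma$ is smooth and compact,
\[
h(x)\le s+C|x-q|^2\le s+4C|x-p|^2.
\]
Also $\no\Gamma(B_t(p))$ is at most $C\min(t^{d-1},1)$, and it vanishes for $t\le s$. Summing over dyadic annuli about $p$ bounds the integrals of both $s|x-p|^{-d}$ and $|x-p|^{2-d}$ independently of $p$.
\end{proof}

\subsection{Deformation onto a grid}
Let $X_k$ be the $k$-skeleton of the cubical grid of side $\e$ in $\R^N$. From now on $C$ depends only on $N$ and may change from line to line.

\begin{lem}\label{push}
Suppose $1\le d<k\le N$, and $S$ is a rectifiable $d$-current supported in $X_k$ with $\pd S\equiv0$. Then there is a rectifiable $d$-current $S'$ supported in $X_{k-1}$ such that
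\begin{itemize}
\item $\pd S'\equiv0$,
\item $\no{S'}(A)\le C\no S(B_{N\e}(A))$ for all Borel sets $A$,
\item $\fl^v(S'-S)\le C\e\,\ms(S)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ be a relatively open $k$-face, and let $a$ range over the concentric cube of half the side. Since $k>d$, the average of $(\e/|x-a|)^d$ over $a$ is at most $C$ for each $x\in F$. By Fubini's theorem we can choose $a=a_F$ so that the function $w(x)=5N\e/|x-a|$ satisfies
\begin{equation}\label{avg}
\int_Fw^d\,d\no S\le C\no S(F).
\end{equation}
Do this in each $k$-face separately, and put $w=1$ on $X_{k-1}$.

We project each face radially from its point $a$, with a cutoff near $a$. Let $\gamma$ be the function on $\overline F$ that is $0$ at $a$, is $1$ on $\pd F$, and is linear on rays from $a$. The distance from $a$ to any point of $\pd F$ lies between $\e/4$ and $\sqrt N\e$. As $F$ is convex, $\gamma$ is $(4/\e)$-Lipschitz, and $\gamma(x)\ge|x-a|/(\sqrt N\e)$. For $0<\delta<1$ set
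\[
f_\delta(x)=a+\frac{x-a}{\max(\gamma(x),\delta)}.
\]
This is a Lipschitz map of $\overline F$ to itself that fixes $\pd F$. Its local Lipschitz constant at $x\ne a$ is at most
\[
\frac1{\gamma(x)}+\frac{4|x-a|}{\e\,\gamma(x)^2}\le w(x).
\]
The maps on the different faces form a Lipschitz map of $X_k$ fixing $X_{k-1}$, which we extend to a Lipschitz map of $\R^N$.

The current $f_{\delta\#}S$ has the three listed properties, uniformly in $\delta$. The first holds because $\pd f_{\delta\#}S=f_{\delta\#}\pd S$. The second follows from \ref{area} and \eqref{avg}, because every open $k$-face that meets $f_\delta^{-1}(A)$ lies in $B_{N\e}(A)$. The third follows from \ref{hom} and \eqref{avg}, because $|f_\delta(x)-x|\le N\e$ on $X_k$.

It remains to remove the cutoff. Let $U_\delta$ be the union over all faces of the sets $\{\gamma<\delta\}$. On $X_k\setminus U_\delta$ the maps $f_{\delta'}$ with $\delta'\le\delta$ coincide and take values in $X_{k-1}$. As $\delta\to0$, the sets $U_\delta$ shrink to the $\no S$-null set of the points $a_F$, so
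\[
\ms\big(f_{\delta'\#}(S\res U_\delta)\big)\le\int_{U_\delta}w^d\,d\no S\longrightarrow0.
\]
Hence $f_{\delta\#}S$ converges in mass to a rectifiable current $S'$ supported in $X_{k-1}$. All three properties pass to limits in mass.
\end{proof}

\section{Proof of Theorems \ref{lift} and \ref{main}}

\subsection{Proof of Theorem \ref{lift}}
Fix $0<\e\le1$. Apply Lemma \ref{push} for $k=N,\dots,d+1$ in turn, starting from $S$. The result is a rectifiable current $S_\e$ in $X_d$ with $\pd S_\e\equiv0$. By \ref{const}, its multiplicity on each oriented $d$-face $\sigma$ lies in one residue class mod $v$. Let $m_\sigma$ be an integer of least absolute value in that class, and put
\[
P_\e=\sum_\sigma m_\sigma\,\sigma.
\]
Then $P_\e\equiv S_\e$ and $\no{P_\e}\le\no{S_\e}$. The estimates of Lemma \ref{push} therefore give, for all Borel sets $A$,
\begin{equation}\label{est}
\no{P_\e}(A)\le C\no S(B_{N^2\e}(A)),\qquad \fl^v(P_\e-S)\le C\e\,\ms(S).
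\end{equation}

Take $A=\sigma$. The set $B_{N^2\e}(\sigma)$ lies in a ball of radius $2N^2\e$, so $|m_\sigma|\e^d\le C\theta\e^d$. Each $(d-1)$-face borders at most $2N$ faces of dimension $d$. Thus every coefficient of $\pd P_\e$ has absolute value at most $C\theta$. Each is also divisible by $v$, by \ref{rep}, since $\pd P_\e\equiv0$. If $C_0$ is large enough, the assumption $v>C_0\theta$ forces
\[
\pd P_\e=0.
\]

By \eqref{est}, the integral cycles $P_\e$ have bounded mass and lie in a fixed ball. By \ref{cpt}, they converge to an integral cycle $P$ along some sequence $\e\to0$. In the limit \eqref{est} gives
\[
P\equiv S,\qquad \no P(B_r(x))\le C\theta r^d\quad\text{for all }x,r.
\]
The multiplicities of the rectifiable current $P-S$ are thus at most $C\theta$ by \ref{mult}, and divisible by $v$ by \ref{rep}. Enlarging $C_0$ if necessary, we conclude that $S=P$. Hence $\pd S=0$. \qed

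\subsection{Proof of Theorem \ref{main}}
Choose $\Lambda$ with $K\subset\Omega_\Lambda$, and set $\Omega=\Omega_\Lambda$. Let $g\in\Omega$, let $T$ minimize $g$-area in a mod $v$ homology class, and let $S$ be a representative of $T$. Then $\pd S\equiv0$ and $\no S=\no T$. Lemma \ref{dens} and Theorem \ref{lift} show that
\begin{equation}\label{crit}
v>C_0D\,\ms_g^v(T)\quad\Longrightarrow\quad\pd S=0.
\end{equation}

Fix one integral cycle in each class of $\mathcal S$, and let $E$ bound their Euclidean masses. If $T\in[\Sigma\bmod v]$ with $[\Sigma]\in\mathcal S$, then one of these cycles competes with $T$, so $\ms^v_g(T)\le\Lambda^{d/2}E$. Take any integer $\nu>C_0D\Lambda^{d/2}E$. For $v\ge\nu$, \eqref{crit} shows that $S$ is an integral cycle. This is the first assertion.

Any integral cycle $S'$ homologous to $S$ in $M$ also competes with $T$, so
\[
\ms_g(S)=\ms_g^v(T)\le\ms_g^v(S')\le\ms_g(S').
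\]
Thus $S$ is an area-minimizing integral cycle in $(M,g)$. Such a cycle is locally an integer multiple of a smooth submanifold, outside a closed set of dimension at most $d-2$ \cite{A,DS}. When $c=1$ that set has dimension at most $d-7$ \cite{F70}, \cite[\S37]{Si}. Since $T$ is the class of $S$ and has the same support, the second assertion follows. \qed

\section{Proof of Theorems \ref{prop} and \ref{plateau}}

\subsection{Proof of Theorem \ref{prop}}
We count as in \cite{L1}. Choose $\Lambda$ so that the given metric $g$ lies in $\Omega_\Lambda$, and write $H_d(M,\Z)=\Z^b\oplus G$ with $G$ finite. Choose $E>0$ so that each basis vector of $\Z^b$ and each element of $G$ contains a cycle of $g$-mass at most $E$. Fix $0<\eta<1$ with $C_0DE(b+1)\eta<1$.

Let $v\ge1/\eta$. A class $(a_1,\dots,a_b,\tau)$ with $0\le a_j<\eta v$ and $\tau\in G$ contains a cycle of $g$-mass at most $E(b+1)\eta v$. By \eqref{crit}, all minimizers in its reduction mod $v$ are integral. These classes give at least $(\eta v)^b\,\#(G/vG)$ of the $v^b\,\#(G/vG)$ elements of $H_d(M,\Z)\otimes\Z/v\Z$. That group injects into $H_d(M,\Z/v\Z)$ by the universal coefficient theorem. The lower limit is therefore at least $\eta^b$. \qed

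\subsection{Proof of Theorem \ref{plateau}}
If $d=1$ and the coefficients of $\Gamma$ have nonzero sum, then $\Gamma$ bounds nothing mod $v$ for large $v$, and there is nothing to prove. Otherwise there is an area-minimizing integral current $Z$ with $\pd Z=\Gamma$ \cite{FF}.

Let $S$ be a representative of a mod $v$ minimizer with boundary $\Gamma$. Then $\pd(S-Z)\equiv0$, and $\no{S-Z}(B_r(x))\le2\theta r^d$ by Lemma \ref{densb}. For $v>2C_0\theta$, Theorem \ref{lift} gives $\pd S=\pd Z=\Gamma$. Since $\ms(S)\le\ms^v(Z)\le\ms(Z)$, the current $S$ minimizes area over $\Z$, and the interior regularity theorems \cite{A,DS,F70} apply to it. \qed

\begin{thebibliography}{99}

\bibitem{A} F. J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem{DHMS} C. De Lellis, J. Hirsch, A. Marchese and S. Stuvard, \emph{Regularity of area minimizing currents mod $p$}, Geom. Funct. Anal. \textbf{30} (2020), 1224--1336.

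\bibitem{DS} C. De Lellis and E. Spadaro, \emph{Regularity of area minimizing currents I, II, III}, Geom. Funct. Anal. \textbf{24} (2014), 1831--1884; Ann. of Math. (2) \textbf{183} (2016), 499--575 and 577--617.

\bibitem{EWW} T. Ekholm, B. White and D. Wienholtz, \emph{Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$}, Ann. of Math. (2) \textbf{155} (2002), 209--234.

\bibitem{F} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{F70} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. \textbf{76} (1970), 767--771.

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{GNT} S. Gaukstad, M. K. Nordal and M. Thaule, \emph{Lifting cocycles: from heuristic to theory}, arXiv:2509.16102.

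\bibitem{GMRT} L. Gennaioli, L. Marinucci, F. Rindler and H. Turnbull, \emph{Normal and integral filling norms}, arXiv:2612.18885.

\bibitem{L1} Z. Liu, \emph{Homologically area-minimizing surfaces mod $v$ have at worst codimension 2 singular sets asymptotically}, arXiv:2401.18074.

\bibitem{L2} Z. Liu, \emph{The Hasse principle for area-minimizing submanifolds}, arXiv:2508.21045.

\bibitem{M} F. Morgan, \emph{A regularity theorem for minimizing hypersurfaces modulo $\nu$}, Trans. Amer. Math. Soc. \textbf{297} (1986), 243--253.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem{Y} R. Young, \emph{Quantitative nonorientability of embedded cycles}, Duke Math. J. \textbf{167} (2018), 41--108.

\end{thebibliography}

\end{document}
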